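\documentclass[aps,groupedaddress]{revtex4}
\usepackage{amsmath,slashed}
\begin{document}

\title{Error Bounds and the Effective Quark Mass of the Single Instanton Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The single instanton approximation (SIA) replaces the instanton ensemble by the closest pseudo-particle and an effective quark mass. Its accuracy, and the value of this mass, have so far been estimated from simulations and from mean-field expansions. We derive both for the ensemble weighted with the zero-mode determinant of two flavors. At any density $n$, the mass $m_2$ associated with two zero-mode propagators gives exactly the factor by which each flavor reduces the density. For a dilute ensemble we prove that all correlators of two chirality-flipping propagators between smeared sources are given by the SIA with this one mass. The error vanishes as a power of the diluteness, uniformly in the volume and down to the chiral limit. In that limit $m_2$ is independent of the instanton size and scales as $n^{1/4}$, with a coefficient that we determine.
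\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

In the instanton liquid model \cite{Shuryak82,review} the QCD vacuum is an ensemble of instantons and anti-instantons, with density $n\simeq1\,{\rm fm}^{-4}$ and size $\rho\simeq1/3$ fm. Each pseudo-particle carries a quark zero mode \cite{tHooft}, and light quarks propagate by hopping between these modes. A correlation function therefore involves the inverse of a large random matrix and depends on the whole ensemble.

The diluteness $\kappa=n\rho^4\sim10^{-2}$ suggests a shortcut. In the single instanton approximation (SIA) one keeps only the leading instanton (LI), the one closest to the observation point, and represents all others by an effective quark mass. This mass was first estimated by factorization, with the result $170$ MeV \cite{SVZ,Shuryak82}. Faccioli and Shuryak \cite{FS} showed that different masses, $m_1$ and $m_2$, are needed for one and for two zero-mode propagators. In simulations with up to 256 pseudo-particles they found that the LI dominates in the second case. They also found that $m_2$ is nearly the same in different channels, and close to a mass extracted from the fermionic determinant. They obtained $m_2=91$--$105$ MeV in the interacting liquid and $86$ MeV from the pion correlator.

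Analytic treatments rely on mean-field or planar approximations \cite{DP,Pobylitsa}, which give a single mass proportional to $\rho\sqrt{n/N_c}$. They underlie recent applications of the SIA to hadron structure \cite{LSZ,Liu1}, and Liu \cite{Liu2} has included instanton--anti-instanton molecules as corrections to this mass. Molecules have long been expected to dominate a dilute ensemble with light quarks \cite{LB,IS,SSV}. Kov\'acs \cite{Kovacs} observed a mixture of molecules and free instantons in simulations of a two-flavor model at high temperature.

To our knowledge, none of these approaches bounds the terms that it omits. There are two obstacles to doing so. The inverse matrix has eigenvalues as large as $1/m$, where $m$ is the current quark mass. Moreover, zero modes fall off only as $r^{-3}$, so that their sum over distant pseudo-particles does not converge absolutely.

In this paper we overcome both obstacles for the ensemble of fixed size $\rho$, weighted with the zero-mode determinant of two flavors and without gluonic interactions. We first show that $n=z\,m_2^2$ at every density, where $z$ is the fugacity. We then prove that, for small $\kappa$,
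\begin{equation}
\label{main}
m_2^2=\tfrac12\left(m^2+\sqrt{m^4+4nJ}\right)\left[1+O(\kappa^{1/4})\right],
\end{equation}
where $J$ is a pure number, the integral of the fourth power of the overlap matrix element. For $0<m\le n^{1/4}$, we prove that the SIA with this mass gives every correlator of two chirality-flipping propagators between smeared sources, up to $O(\kappa^{1/16})$ times its natural size $n/m_2^2$. These bounds are uniform in $m$ and in the volume, so they hold in either order of the chiral and thermodynamic limits. The leading term of (\ref{main}) is what the molecular picture suggests. The new results are the control of the remainder and the proof of LI dominance and universality.

Section \ref{prop} defines the ensemble and the propagator, and section \ref{masses} gives the exact relations among the effective masses. In section \ref{accuracy} we bound the error of the SIA in terms of a single number. In section \ref{det} we estimate this number, and $m_2$, from the fermionic determinant. Section \ref{concl} summarizes the results and their limitations.

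\section{Quark Propagator}
\label{prop}

We set $\rho=1$, so that $\kappa=n$, and work on a torus of volume $V=L^4$ with antiperiodic quarks. The letter $C$ and the symbol $O(\cdot)$ denote constants that depend only on the number of colors $N_c\ge2$. The side $L$ is larger than such a constant. We write $(\cdot,\cdot)$ for scalar products and $\langle\cdot\rangle$ for ensemble averages.

A pseudo-particle $a$ has a position $x_a$, an orientation $U_a$ and a charge $\pm$. In infinite volume its normalized zero mode in singular gauge is \cite{tHooft}
\begin{equation}
\psi_a(x)=\frac{\sqrt2}{\pi}\frac{\slashed y\,\eta_a}{r(1+r^2)^{3/2}},\qquad
\chi_a:=\slashed\partial\psi_a=\varphi(r)\,\eta_a,\qquad
\varphi(r)=\frac{3\sqrt2}{\pi r(1+r^2)^{5/2}} .
\end{equation}
Here $y=x-x_a$ and $r=|y|$. The unit vector $\eta_a$ is the color-spin singlet rotated by $U_a$, and its chirality is set by the charge.

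The overlap matrix $T_{ab}=(\chi_a,\psi_b)$ is anti-Hermitian and connects only opposite charges. It has the form
\begin{equation}
\label{T}
T_{ab}=\eta_a^\dagger\,{\cal T}(x_a-x_b)\,\eta_b,\qquad \slashed\partial{\cal T}=\varphi*\varphi .
\end{equation}
In infinite volume this gives
\begin{equation}
\label{t}
{\cal T}(y)=t(r)\frac{\slashed y}{r},\qquad t(r)=\frac1{2\pi^2r^3}\int_{|y|<r}d^4y\,(\varphi*\varphi)(y),
\end{equation}
with $t\simeq4/r^3$ at large $r$.

On the torus, $\chi_a$ is the antiperiodic sum over images and $\psi_a=\slashed\partial^{-1}\chi_a$. By scaling, the antiperiodic Green function of $\slashed\partial$ differs from the free one by $O(L^{-3})$ in the cell centered on the source. Since $\varphi*\varphi$ falls off as $r^{-6}$, the same is true of ${\cal T}$. In particular,
\begin{equation}
\label{decay}
|T_{ab}|\le C(1+|x_a-x_b|)^{-3}.
\end{equation}

The ensemble is defined by
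\begin{equation}
\label{Z}
Z=\sum_{N\ge0}\frac{z^N}{N!}\int da_1\cdots da_N\,\det(m+T)^2,\qquad da:=\tfrac12\sum_\pm d^4x_a\,dU_a ,
\end{equation}
with $m>0$. The weight equals $\det(m^2+T^\dagger T)$ and is positive. The series converges for every $z$: the singular values of $T$ add up to at most $N(\chi_a,\chi_a)^{1/2}(\psi_a,\psi_a)^{1/2}$, so $\det(m+T)\le(m+C)^N$. The density is $n=\langle N\rangle/V$. We shall need the integral
\begin{equation}
J:=\int db\,|T_{ab}|^4 ,
\end{equation}
which does not depend on $a$ and differs from its positive infinite-volume value by $O(L^{-3})$.

In the zero-mode approximation the propagator is \cite{DP,FS}
\begin{equation}
S(x,y)=S_0(x,y)+\sum_{a,b}\psi_a(x)\left[(m+T)^{-1}\right]_{ab}\psi_b^\dagger(y),
\end{equation}
where $S_0$ is the free massless propagator. The elements of $(m+T)^{-1}$ between like charges form the positive matrix $\Gamma=m(m^2+T^\dagger T)^{-1}$. They give the chirality-flipping part of $S$,
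\begin{equation}
S_F=\sum_{a,b}\psi_a\Gamma_{ab}\psi_b^\dagger .
\end{equation}
This is the part of $S-S_0$ that the SIA describes. It is also the only part that enters the condensate $\langle\bar uu\,\bar dd\rangle$, or the $U(1)_A$-violating difference between the pion and the isovector scalar correlators.

Let us fix an observation point $x$ and mark the pseudo-particle closest to it with a star. With $g_a:=\Gamma_{aa}$, the LI propagator and the effective masses are
\begin{equation}
\label{defm}
S_{LI}=g_*\,\psi_*\psi_*^\dagger,\qquad
\frac1{m_k^k}:=\frac1{\langle N\rangle}\Big\langle\sum_a g_a^k\Big\rangle .
\end{equation}
This definition of $m_k$ makes no reference to a particular correlator.

We shall evaluate matrix elements $S_F(f,h):=(f,S_Fh)$ between sources of the form
\begin{equation}
\label{sources}
f=\int d\xi\,c(\xi)\,\chi_\xi,\qquad [f]:=\int d\xi\,|c(\xi)|\,(1+|x_\xi-x|)<\infty .
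\end{equation}
Here $\xi$ runs over the collective coordinates of one pseudo-particle, and $c$ may be a measure.

This class contains point sources with any smooth momentum cutoff, at any finite distance from $x$. Indeed, $\int dU\,\eta\eta^\dagger$ is the chiral projector divided by $2N_c$, so all spin and color components are available. Furthermore, $\varphi$ is a completely monotone function of $r^2$. It is therefore a positive superposition of Gaussians, and its Fourier transform has no zeros. We can then use Wiener's lemma \cite{Reiter}: if two functions are integrable with weight $1+r$, and the transform of the first has compact support on which that of the second does not vanish, then the first is the convolution of the second with a third such function.

\section{Exact Relations for the Effective Masses}
\label{masses}

Let us add one pseudo-particle $\xi$ to a configuration $\omega$. By the formula for a bordered determinant, $\det(m+T)$ is multiplied by
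\begin{equation}
\mu_\xi=m+X_\xi,\qquad X_\xi=\sum_{a,b\in\omega}T_{\xi a}\Gamma_{ab}\overline{T_{\xi b}}=S_F(\chi_\xi,\chi_\xi)\ge0 .
\end{equation}
By Cramer's rule, the new diagonal element is $g_\xi=1/\mu_\xi$. Singling out one of the $N$ integrations in (\ref{Z}), we obtain for any function $F$
\begin{equation}
\label{insertion}
\Big\langle\sum_{a\in\omega}g_a^k\,F(a,\omega-a)\Big\rangle=z\int d\xi\,\big\langle\mu_\xi^{2-k}F(\xi,\omega)\big\rangle .
\end{equation}
This is the insertion identity of classical statistical mechanics \cite{Widom,NZ}, applied to the quark determinant.

The moments of $\mu_\xi$ do not depend on $\xi$, by translation, color and parity invariance. Setting $F=1$ and $k=0,1,2$, we find
\begin{equation}
\label{exact}
m_2^2=\frac nz=\langle\mu^2\rangle,\qquad m_1=\frac{\langle\mu^2\rangle}{\langle\mu\rangle}.
\end{equation}

These relations hold at any density, mass and volume. Without the zero-mode determinant the density would be $z/\rho^2$, so the quarks reduce it by exactly $(m_2\rho)^2$. This is the factor that the determinantal mass of Ref.~\cite{FS} was introduced to estimate. The first relation is thus an exact version of the agreement observed there, and of the factorization formula of Ref.~\cite{SVZ}. The second shows that $m_2<m_1$, because $\mu$ fluctuates.

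The case $k=2$ of (\ref{insertion}) says more, since $\mu_\xi$ drops out altogether. When a pseudo-particle is weighted with $g_a^2$, its surroundings are distributed as the \emph{unperturbed} ensemble. In particular,
\begin{equation}
\label{neighbor}
\Big\langle\sum_{a\ne b}g_a^2\,K(a,x_b)\Big\rangle=z\,n\int da\int d^4y\,K(a,y)
\end{equation}
for any $K\ge0$. With this weight, the probability of finding a neighbor within a distance $R$ is at most $\pi^2nR^4/2$. This is true however small $m$ is and however strongly the ensemble is correlated. It removes the first obstacle mentioned in section \ref{intro}.

\section{Accuracy of the Single Instanton Approximation}
\label{accuracy}

We begin with one particular four-quark condensate, $\langle X^2\rangle$. The SIA predicts for it the value $nJ/m_2^2=zJ$. Let $\Delta$ be the relative error of this prediction,
\begin{equation}
\label{Delta}
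\langle X^2\rangle=zJ\,(1+\Delta).
\end{equation}
By (\ref{exact}), $\langle X^2\rangle=m_2^2+m^2-2m\,m_2^2/m_1$, so $\Delta$ is determined by the effective masses. In this section we show that it controls the error in all other channels.

Since $\Gamma$ is positive, we can write $\Gamma_{ab}=(e_a,e_b)$, with configuration-dependent vectors $e_a$ of squared length $g_a$. Define
\begin{equation}
\phi(f)=\sum_a(\psi_a,f)\,e_a,\qquad \phi_{LI}(f)=(\psi_*,f)\,e_* .
\end{equation}
Then $S_F(f,h)=(\phi(f),\phi(h))$, and likewise for $S_{LI}$. In particular $X_\xi=|\phi(\chi_\xi)|^2$, where $\phi(\chi_\xi)=\sum_a\overline{T_{\xi a}}\,e_a$.

We introduce a length $\ell$, with $1\le\ell\le L/4$, and set
\begin{equation}
\epsilon=\ell^{-8}+n\ell^4 .
\end{equation}
Call a pseudo-particle isolated if there is no other within a distance $2\ell$. At most one isolated pseudo-particle lies within $\ell$ of $x_\xi$. We split $\phi(\chi_\xi)=u_\xi+w_\xi$, where $u_\xi$ is the term of that pseudo-particle, or zero if there is none.

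For any two vectors $u$ and $w$, with $s={\rm Re}\,(u,w)$, one has
\begin{equation}
\label{convex}
|u+w|^4-|u|^4-4|u|^2s=2|u|^2|w|^2+(2s+|w|^2)^2\ge2s^2+(2s+|w|^2)^2\ge\tfrac13|w|^4 .
\end{equation}
We shall integrate this inequality over $\xi$ and average it.

The term $|u|^4$ reproduces the SIA. By (\ref{decay}), the part of $J$ coming from distances above $\ell$ is $O(\ell^{-8})$. By (\ref{neighbor}), the isolation condition fails with weighted probability at most $8\pi^2n\ell^4$. Hence
\begin{equation}
\label{uterm}
zJ(1-C\epsilon)\le\frac1V\int d\xi\,\langle|u_\xi|^4\rangle\le zJ .
\end{equation}

The term linear in $w$ contains the sum over distant pseudo-particles:
\begin{equation}
\label{linear}
\int d\xi\,|u_\xi|^2(u_\xi,w_\xi)=\sum_{a\ {\rm isolated}}\ \sum_{b\ne a}g_a\Gamma_{ab}\,\overline{k_{ab}},\qquad
k_{ab}=\int_{|x_\xi-x_a|<\ell}d\xi\,|T_{\xi a}|^2\,\overline{T_{\xi a}}\,T_{\xi b}.
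\end{equation}
Only like charges $a$ and $b$ contribute. Although $T_{\xi b}$ falls off as $r^{-3}$, the kernel $k_{ab}$ is integrable, as we now show.

First replace the three factors $T_{\xi a}$ by their infinite-volume form $t(r)\,\eta_\xi^\dagger\zeta$, where $y=x_\xi-x_a$ and $\zeta=\slashed y\eta_a/r$. This changes their product by at most $CL^{-3}(1+r)^{-6}$. The integral of (\ref{decay}) over the torus is $O(L)$. The resulting change in $k_{ab}$ is therefore bounded by a function of $x_a-x_b$ whose integral is $O(L^{-2})$.

Next we average over the orientation of $\xi$. The vector $\zeta$ is itself a color-spin singlet, and it is the only vector of its chirality, up to a factor, left invariant by the corresponding combined $SU(2)$ rotations. The distribution of $\eta_\xi$ is invariant under these rotations. Therefore
\begin{equation}
\label{beta}
\int dU\,|\eta^\dagger\zeta|^2\,(\zeta^\dagger\eta)\,\eta^\dagger=\beta\,\zeta^\dagger,\qquad
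\beta=\int dU\left|\tfrac12(U_{11}+U_{22})\right|^4 .
\end{equation}
Now let $q(r)=\int_r^\ell t(r')^3dr'$ for $r<\ell$, and $q=0$ otherwise. Inside the ball, $t^3\slashed y/r=-\slashed\partial q$. Integrating by parts and using (\ref{T}), we get
\begin{equation}
\frac\beta2\int_{r<\ell}d^4y\;t^3\,\eta_a^\dagger\frac{\slashed y}{r}\,{\cal T}(y+x_a-x_b)\,\eta_b
=\frac\beta2\,\eta_a^\dagger\eta_b\;(q*\varphi*\varphi)(x_a-x_b),
\end{equation}
where the last function is summed antiperiodically over images. The long tail has disappeared, because it solves the free Dirac equation. The function $\varphi$ is integrable, and $\int d^4y\,q=\frac{\pi^2}2\int_0^\ell r^4t^3dr\le C$. We conclude that $|k_{ab}|\le K(x_a-x_b)$, with $\int d^4y\,K\le C$. This removes the second obstacle.

Positivity of $\Gamma$ gives $g_a|\Gamma_{ab}|\le g_a^{3/2}g_b^{1/2}\le g_a^2+g_b^2$. By (\ref{neighbor}), the average of (\ref{linear}) is then at most $CznV$ in modulus. We combine this with (\ref{convex}) and (\ref{uterm}), and use the fact that the averages do not depend on $\xi$. The result is
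\begin{equation}
\label{key}
\langle X^2\rangle\ \ge\ zJ\,(1-C\epsilon)+\tfrac13\langle|w_\xi|^4\rangle .
\end{equation}
Thus the SIA cannot overestimate $\langle X^2\rangle$ by much. More importantly, if it is accurate for this one condensate, then the remainder $w_\xi$ is small.

From now on we take $\kappa\le1$ and $\ell=\kappa^{-1/12}$, so that $\epsilon=2\kappa^{2/3}$. We also assume that $nV$ exceeds a fixed constant, which ensures $\ell\le L/4$. Write $\|v\|_p=\langle|v|^p\rangle^{1/p}$ and
\begin{equation}
\delta=|\Delta|^{1/4}+\kappa^{1/12}.
\end{equation}
Then (\ref{Delta}) and (\ref{key}) give $\|w_\xi\|_4\le C\delta z^{1/4}$.

It remains to compare $u_\xi$ with $\phi_{LI}(\chi_\xi)$. Each consists of at most one term $\overline{T_{\xi a}}e_a$, so by (\ref{insertion}) each has norm $\|\cdot\|_4$ at most $(zJ)^{1/4}$.

Suppose first that $|x_\xi-x|\le\ell/2$. If an isolated pseudo-particle lies within $\ell/2$ of $x_\xi$, it is within $\ell$ of $x$, while all others are farther than $\ell$ from $x$. It is then the LI, and the two vectors coincide. Otherwise both vectors involve only pseudo-particles which are not isolated, or which are farther than $\ell/2$ from $x_\xi$. The two estimates used for (\ref{uterm}) then give $\|u_\xi-\phi_{LI}(\chi_\xi)\|_4^4\le Cz\epsilon$.

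For $|x_\xi-x|>\ell/2$ we multiply the crude bound $2(zJ)^{1/4}$ by $2|x_\xi-x|/\ell>1$. In both cases
\begin{equation}
\|\phi(\chi_\xi)-\phi_{LI}(\chi_\xi)\|_4\le C\delta z^{1/4}(1+|x_\xi-x|).
\end{equation}
Integrating against $c(\xi)$ in (\ref{sources}), we obtain
\begin{equation}
\|\phi(f)-\phi_{LI}(f)\|_4\le C\delta z^{1/4}[f],\qquad \|\phi_{LI}(f)\|_4\le Cz^{1/4}[f].
\end{equation}
For $\Delta\le1$, the Schwarz inequality now proves that the LI dominates in the mean square:
\begin{equation}
\label{LI}
\|S_F(f,h)-S_{LI}(f,h)\|_2\le C\,\delta\,\frac{\sqrt n}{m_2}\,[f][h].
\end{equation}

Finally, the LI correlator follows exactly from (\ref{insertion}):
\begin{equation}
\langle S_{LI}(f_1,h_1)S_{LI}(f_2,h_2)\rangle=z\int da\,P_a\prod_{i=1}^2(f_i,\psi_a)(\psi_a,h_i).
\end{equation}
Here $P_a$ is the probability that no pseudo-particle is closer to $x$ than $x_a$, so that $1-P_a\le\pi^2n|x_a-x|^4/2$. The integral of $r^4|T|^4$ converges, and therefore $\int da\,(1-P_a)|(\psi_a,f)|^4\le Cn[f]^4$. By H\"older's inequality, replacing $P_a$ by 1 costs at most $Czn\prod_i[f_i][h_i]$. Together with (\ref{LI}), this gives
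\begin{equation}
\label{SIA}
\left|\langle S_F(f_1,h_1)S_F(f_2,h_2)\rangle-\frac n{m_2^2}\int da\prod_{i=1}^2(f_i,\psi_a)(\psi_a,h_i)\right|
\le C\,\delta\,\frac n{m_2^2}\prod_{i=1}^2[f_i][h_i].
\end{equation}
The subtracted term is the SIA. The spin, color and position of the four sources are arbitrary, so the same mass $m_2$ serves for mesons, diquarks and four-quark condensates.

\section{Evaluation of the Effective Mass from the Fermionic Determinant}
\label{det}

We still have to show that $\Delta$ is small. By (\ref{exact}), this is a question about the equation of state $n(z)$. Let
\begin{equation}
p(z)=\frac{\ln Z}{V},\qquad p_0(z)=zm^2+\tfrac12z^2J,\qquad n_0(z)=z\,p_0'(z)=zm^2+z^2J .
\end{equation}
The pressure $p$ is convex in $\ln z$, and $n=z\,p'(z)$ increases with $z$.

A lower bound is already contained in (\ref{key}). Since $n/z=\langle\mu^2\rangle\ge m^2+\langle X^2\rangle$, we have
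\begin{equation}
\label{lower}
n\ge n_0(z)\,(1-C\kappa^{2/3}).
\end{equation}
At smaller fugacity we keep $\ell$ fixed, and $\epsilon$ only decreases. Hence (\ref{lower}) holds there with the same $\kappa$, and integration gives
\begin{equation}
\label{plower}
p(z)\ge p_0(z)\,(1-C\kappa^{2/3}).
\end{equation}
For small $\kappa$, Eq.~(\ref{lower}) also implies $z\le C\kappa^{1/2}$.

For the upper bound we use Hadamard's inequality, a classical tool for fermionic series \cite{Caianiello}. It states that the determinant of a positive matrix is at most the product of its diagonal elements. Thus
\begin{equation}
\label{Hadamard}
\det(m+T)^2\le\prod_a\Big(m^2+\sum_bW_{ab}\Big),\qquad W_{ab}=|T_{ab}|^2 .
\end{equation}
Unlike $T$, the kernel $W$ is integrable, and
\begin{equation}
\alpha:=z\int db\,W_{ab}\le Cz .
\end{equation}

The partition function with the weight (\ref{Hadamard}) can be summed exactly. When the product is expanded, each pseudo-particle either takes a factor $m^2$ or points to another one with a factor $W$. A connected component of the resulting graph is either a tree whose root carries $m^2$, or a directed cycle of even length with trees attached. All terms are positive, and the logarithm of the partition function is the sum over connected components.

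Because $\alpha$ does not depend on $a$, the sum $\tau$ over the trees attached to a given vertex is a number. It is the smaller solution of $\tau=e^{\alpha\tau}$. This solution exists for $\alpha<1/e$, and $\tau=1+O(\alpha)$. We thus obtain
\begin{equation}
p(z)\le zm^2\tau+\frac1V\sum_{j\ge1}\frac{(z\tau)^{2j}}{2j}\,{\rm Tr}\,W^{2j}.
\end{equation}
As a symmetric integral operator, $zW$ has norm at most $\alpha$, and ${\rm Tr}\,W^2=VJ$. Hence
\begin{equation}
\label{pupper}
p(z)\le zm^2\tau+\frac{z^2J}2\,\frac{\tau^2}{1-\alpha^2\tau^2}\le p_0(z)\,(1+Cz)
\end{equation}
for small $z$, whatever the values of $m$ and $L$.

Convexity turns (\ref{plower}) and (\ref{pupper}) into a bound on the density. For $0<s\le1$,
\begin{equation}
s\,n\le p(ze^s)-p(z)\le n_0(z)\,\big(s+Cs^2+C\kappa^{1/2}\big).
\end{equation}
We choose $s=\kappa^{1/4}$ and combine the result with (\ref{lower}). This gives
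\begin{equation}
\label{eos}
m_2^2=\frac nz=(m^2+zJ)\left[1+O(\kappa^{1/4})\right].
\end{equation}
Substituting $z=n/m_2^2$ and solving the quadratic equation, we obtain (\ref{main}).

Now let $m\le n^{1/4}$. Then (\ref{main}) gives $m_2^2\le C\sqrt n$, and therefore $m^2\le Cz$. From $\langle X^2\rangle\le m_2^2-m^2$, together with (\ref{key}) and (\ref{eos}), we find
\begin{equation}
\label{Deltabound}
-C\kappa^{2/3}\le\Delta\le C\kappa^{1/4}.
\end{equation}
Thus (\ref{LI}) and (\ref{SIA}) hold with $\delta\le C\kappa^{1/16}$, which completes the proof of the statements in section \ref{intro}.

The same estimates determine how far $m_1$ is from $m_2$. The vector $u_\xi$ is nonzero with probability at most $Cn\ell^4$. By the Schwarz inequality,
\begin{equation}
\langle X\rangle\le2\langle|u_\xi|^2\rangle+2\langle|w_\xi|^2\rangle\le C\kappa^{1/8}\sqrt z .
\end{equation}
Since $zJ\le Cm_2^2$, Eq.~(\ref{exact}) gives
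\begin{equation}
\frac{m_2}{m_1}=\frac{m}{m_2}+O(\kappa^{1/8}).
\end{equation}
In the dilute chiral limit the two masses therefore differ parametrically, and $m_2\simeq(nJ)^{1/4}$. The planar result $m_1=m_2\propto\rho\sqrt n$ does not describe this limit at fixed $N_c$.

It is interesting to evaluate the coefficient. In infinite volume, (\ref{t}) and (\ref{beta}) give
\begin{equation}
J=\pi^2\beta\int_0^\infty dr\,r^3\,t(r)^4 .
\end{equation}
For $N_c=3$ the Haar averages of $|U_{11}|^4$ and $|U_{11}U_{22}|^2$ are $1/6$ and $1/8$, so $\beta=5/96$. With the usual parametrization $t\simeq4r/(2+r^2)^2$ \cite{review}, the radial integral is $2/35$. For massless quarks we then have
\begin{equation}
\label{number}
m_2\simeq\left(\frac{\pi^2n}{336}\right)^{1/4}\simeq82\ {\rm MeV}\qquad{\rm at}\quad n=1\,{\rm fm}^{-4}.
\end{equation}
This value does not depend on $\rho$, and it is close to the $86$ MeV obtained in Ref.~\cite{FS} from the pion correlator. It is, however, an extrapolation of the leading term, and our bounds do not guarantee its accuracy at this density.

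\section{Conclusions and Outlook}
\label{concl}

We have derived the SIA, with an error bound, from the two-flavor ensemble (\ref{Z}). At any density the combination $n/m_2^2$ which multiplies the SIA is exactly the fugacity. At small density the leading instanton dominates the chirality-flipping propagator in the mean square, Eq.~(\ref{LI}). One mass then describes all correlators with two such propagators, Eq.~(\ref{SIA}), and that mass is given by Eq.~(\ref{main}). Dominance and universality were observed in Ref.~\cite{FS} for a few channels in finite boxes. Here they hold uniformly in the volume and down to the chiral limit.

The proof also provides a test of the SIA. Its error is controlled by the single number $\Delta$, which in the chiral limit equals $m_2^4/(nJ)-1$. Conversely, $\Delta$ is itself the error in one channel, so the SIA cannot hold in all of them unless $\Delta$ is small.

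Several limitations remain. We have not included gluonic interactions or a distribution of sizes, and we have not treated the random liquid. The chirality-preserving part of the propagator is not estimated. The momentum cutoff on the sources is arbitrary, but the norms $[f]$ grow with it, so it can be removed only after the dilute limit. The exponents are probably not optimal, and we have not evaluated the constants. Finally, the very dilute two-flavor ensemble is expected to be chirally symmetric \cite{IS,SSV}. Equations (\ref{exact}) and (\ref{key}) do not depend on the phase, but a useful numerical bound on the error in the broken phase is still an open problem.

\end{document}
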